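# Eliciting Single-Peaked Preferences by Making Up the Positions

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that two agents' rankings of $m$ alternatives are single-peaked with respect to the same hidden positions, and that one of the rankings is known. Conitzer (2009) proved that $4m-6$ comparison queries suffice to determine the other. We give a simpler proof, which also lowers the bound to $2m-2$. The elicitor arranges the alternatives in a line of its own, using one query for each alternative after the first. This line may differ from the true one, but the unknown ranking is single-peaked on it. The ranking is then found by repeatedly removing the worse of the two ends. The argument uses one short lemma and no amortized analysis. A known counting result shows that the bound is optimal up to an additive logarithmic term.

## 1. Introduction

Before a group of agents can vote, their rankings of the alternatives have to be collected. One way to do this is to ask *comparison queries*, each of which presents two alternatives and asks which is better. For an arbitrary ranking of $m$ alternatives this amounts to sorting, and takes $\Theta(m\log m)$ queries. Far fewer are needed when preferences are single-peaked.

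### 1.1 Single-Peaked Preferences

All rankings are strict, and $m\ge 2$. A *line* is a left-to-right arrangement of the alternatives. A ranking is *single-peaked* on a line if every step along the line away from the top-ranked alternative, the *peak*, leads to a worse alternative (Black, 1948). We use two standard consequences of the definition.

- **(A)** *A single-peaked ranking never puts the middle one of three alternatives below both of the others.* Indeed, walking away from the peak, starting at the middle one, we reach one of the other two.
- **(B)** *If no alternative is ranked below both its left and its right neighbor, then the ranking is single-peaked.* Indeed, from left to right, a step down is then never followed by a step up.

### 1.2 The Elicitation Problem

Conitzer (2009) showed that a single-peaked ranking can be elicited with linearly many queries in two settings. In the easier one, the elicitor knows the line. In the other, it knows only one other agent's vote, single-peaked on the same line. His main theorem (Theorem 2 of his paper) solves this second problem with at most $4m-6$ queries.

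We recall a known solution to the first problem in Subsection 3.1, and reduce the second problem to the first in Subsection 3.2. This proves the theorem under the same hypotheses, with a different algorithm and a bound that is at least as good for every $m\ge2$. Since the original statement names a particular algorithm, Appendix A also derives that literal statement from our one lemma.

| | Conitzer (2009) | upper bound here | lower bound |
|---|---|---|---|
| **line known** (Subsection 3.1) | $m-2+\lceil\log_2 m\rceil$ | $m-1$ (previously known) | $m-1$ |
| **one vote known** (Subsection 3.2) | $4m-6$ | $2m-2$ | $2m-2-\log_2(2m-1)$ |

*Table 1: Worst-case numbers of comparison queries for learning one agent's entire ranking.*

## 2. Related Research

The closest work is Conitzer's own proof. His algorithm finds the agent's peak, identifies the alternatives between the two votes' peaks, and inserts the others into a partial ranking with the help of a moving pointer. Its correctness rests on three lemmas about positions relative to the peaks, and its cost is bounded by amortization. We keep two of his ideas: handling the alternatives in the order of the known vote, and comparing each to the worst one so far. We need neither the peaks, nor the region between them, nor the insertions. We know of no other direct proof; Dey and Misra (2016), for example, quote his linear bound in their extension to trees.

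Two other ingredients are known, and we prove both in full. The procedure in Subsection 3.1 is described by Elkind, Lackner, and Peters (2022, Section 8.3). Lemma 1 restates the easy fact that single-peaked votes avoid the four-alternative configuration of Ballester and Haeringer (2011).

The step that we believe to be new is the construction of a substitute line from $m-1$ queries. It resembles patience sorting (see Aldous & Diaconis, 1999), with the left part of the line acting as the first pile. Recognition algorithms such as that of Escoffier, Lang, and Öztürk (2008) also construct a line, but they start from complete votes.

A linear bound can also be obtained from much heavier tools. Lackner and Lackner (2017) relate single-peaked pairs of votes to pattern-avoiding permutations, and Opler (2024) sorts the permutations avoiding any fixed pattern in linear time.

## 3. Eliciting a Single-Peaked Ranking

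We write $\succ$ for the ranking of the agent being questioned. The call $\mathsf{Query}(x,y)$ returns *true* exactly when $x\succ y$. The end entries of a list $L$ are $\mathrm{left}(L)$ and $\mathrm{right}(L)$.

### 3.1 Eliciting with Knowledge of a Line

Given any line on which $\succ$ is single-peaked, we can find the ranking from the bottom up.

```
RankFromEnds(L)

R ← empty list
while L has at least two entries
  if Query(left(L), right(L))
    move right(L) to the front of R
  else
    move left(L) to the front of R
move the remaining entry of L to the front of R
return R
```

**Theorem 1** *If $\succ$ is single-peaked on $L$, then* RankFromEnds *returns $\succ$ using $m-1$ comparison queries.*

**Proof**: By (A), the worst remaining alternative is always at one of the two ends. Each query identifies and removes it. □

This is optimal. The $2^{m-1}$ possible sequences of answers produce distinct rankings, all single-peaked on $L$, and a query reveals only one bit.

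### 3.2 Eliciting with Knowledge of Another Vote

Now the true line is hidden, but we are given a vote $a_1,\ldots,a_m$, listed from best to worst. Both this vote and $\succ$ are single-peaked on the true line. The words *earlier* and *later* always refer to the known vote.

Once the agent ranks an alternative between two earlier ones, no later alternative can beat it.

**Lemma 1** *Let $y$ and $t$ be earlier than $x$, and let $z$ be later than $x$. If $y\succ x\succ t$, then $x\succ z$.*

**Proof**: Suppose that $z\succ x$, and apply (A) on the true line. The known vote ranks $t$ and $y$ above $x$, so they lie on the same side of $x$. The agent ranks $y$ and $z$ above $x$, so $z$ lies on that side too. Hence the middle one of $x,t,z$ is $t$ or $z$. But of these three, the agent ranks $t$ last and the known vote ranks $z$ last, contradicting (A). □

Theorem 1 does not require the true line, so we build our own. We take the alternatives from earliest to latest and compare each to the current left end. It goes on the left if it loses, and on the right if it wins.

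**Example 1** *Let the true line be $(e,b,a,c,d,f)$, let the known vote be $a,b,c,d,e,f$, and let the agent's ranking be $c\succ a\succ b\succ e\succ d\succ f$. Our line grows as follows:*

$$(a),\quad (b,a),\quad (b,a,c),\quad (d,b,a,c),\quad (d,b,a,c,e),\quad (f,d,b,a,c,e).$$

*The result is neither the true line nor its mirror image. Still, repeatedly removing the worse end yields $f,d,e,b,a,c$, the agent's ranking from worst to best.*

Here is the whole algorithm.

```
RankFromVote(a₁, …, aₘ)

L ← (a₁)
for i = 2 to m
  if Query(left(L), aᵢ)
    add aᵢ at the left end of L
  else
    add aᵢ at the right end of L
return RankFromEnds(L)
```

**Theorem 2** *If the known vote and $\succ$ are single-peaked on a common line, then* RankFromVote *returns $\succ$ using $2m-2$ comparison queries, and hence at most $4m-6$.*

**Proof**: Building $L$ takes $m-1$ queries. By Theorem 1 and (B), it suffices to show that if $y,x,z$ are consecutive in $L$, from left to right, and $y\succ x$, then $x\succ z$.

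If $x$ were $a_1$ or had been added on the left, then $y$ would have been placed beside $x$ for losing to it. So $x$ was added on the right. This means that $x$ beat some earlier alternative $t$, that $y$ is earlier than $x$, and that $z$ is later. Lemma 1 gives $x\succ z$. □

With $L$ stored as a double-ended queue, the running time is also $O(m)$.

The coefficient 2 cannot be lowered. For this remark only, we use a theorem of Lackner and Lackner (2017): exactly $m!\binom{2m-2}{m-1}$ ordered pairs of rankings of $m$ given alternatives are single-peaked on some common line. By symmetry, any known vote leaves $\binom{2m-2}{m-1}$ possibilities for $\succ$. This is the largest of $2m-1$ binomial coefficients that sum to $2^{2m-2}$. So every correct algorithm asks at least $2m-2-\log_2(2m-1)$ queries in the worst case.

## 4. Conclusions

One known vote and $m-1$ queries produce a line on which the next agent's ranking is single-peaked. Conitzer's theorem for unknown positions therefore reduces to the elementary case of known positions, and the reduction gives the optimal leading constant. We have not revisited his separate results on cardinal positions, aggregate rankings, or almost single-peaked preferences. We leave open the logarithmic gap in Table 1.

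## Appendix A. The Original Algorithm

Nothing above depends on this appendix. It shows that Lemma 1 can also replace all three lemmas in the analysis of Conitzer's algorithm FindRankingGivenOtherVote, which in our notation is the following.

1. Find the agent's peak $s$ by one pass through the alternatives.
2. For each $x\ne a_1$ earlier than $s$, mark $x$ if $x\succ a_1$. Form a list consisting of $s$, the marked alternatives from latest to earliest, and $a_1$ (a single entry if $s=a_1$). Put a pointer on $s$.
3. Take the unlisted alternatives $x$ from earliest to latest, and compare each with the last entry $t$ of the list. If $t\succ x$, append $x$. Otherwise, advance the pointer while the entry after it beats $x$, insert $x$ just after the pointer, and move the pointer to $x$.

**Proposition 1 (Conitzer, 2009)** *Under the hypothesis of Theorem 2, this algorithm finds $\succ$ using at most $4m-6$ comparison queries.*

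**Proof**: If a marked $x$ lost to an earlier marked $y$, then $y\succ x\succ a_1$, and Lemma 1 would give $x\succ s$, which is impossible. So the list formed in step 2 is sorted.

Step 3 maintains three properties, all true initially: the list is sorted, its last entry is earlier than every unlisted alternative, and the pointer's entry beats every unlisted alternative. Appending preserves them. If instead $x\succ t$, the scan inserts $x$ in its correct place, before $t$. Moreover, some earlier $y$ beats $x$: take $y=s$ if $s$ is earlier than $x$, and otherwise $y=a_1$, since $x$ is unmarked. By Lemma 1, $x$ beats all later alternatives, so the properties hold again.

Steps 1 and 2 use at most $(m-1)+(m-2)$ queries. Step 3 uses at most $m-1$ opening comparisons with the last entry. Each of its other queries moves the pointer to a strictly worse alternative, though never to the worst, so there are at most $m-2$ of them. The total is at most $4m-6$. □
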